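\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bI}{\mathbf{I}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\DeclareMathOperator{\child}{child}

\title{A short proof that the smallest Hall ratio\\does not bound the fractional chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-uniform hypergraph with an edge has Hall ratio at least $k/(k-1)$. Bitonti, Illingworth, Noohi, and Tan recently proved that, for each $k\geq 3$, hypergraphs attaining this minimum can have arbitrarily large fractional chromatic number. We give a simpler proof. It keeps their idea of hanging a hypergraph on a rooted tree, but replaces their central exchange argument by an induction in which $k-1$ extra vertices are absorbed by rounding down. The only results we quote are Hall's marriage theorem and the Erd\H{o}s--Hajnal theorem on hypergraphs of large girth.
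\end{abstract}

\section{Introduction}

A set of vertices of a hypergraph $H$ is \emph{independent} if it contains no edge, and $\alpha(H)$ is the largest size of such a set. The \emph{Hall ratio} of $H$ is
\[
  \rho(H)=\max\Bigl\{\frac{\abs{X}}{\alpha(H[X])}\colon \varnothing\neq X\subseteq V(H)\Bigr\},
\]
where $H[X]$ consists of $X$ and the edges contained in it. The \emph{fractional chromatic number} $\chi_f(H)$ is the reciprocal of the largest $p$ such that some random independent set contains each vertex with probability at least $p$. It lies between the Hall ratio and the chromatic number:
\[
  \rho(H)\leq\chi_f(H)\leq\chi(H).
\]

For graphs, both gaps can be arbitrarily large. For the second, this follows from Lov\'asz's theorem on Kneser graphs~\cite{L78}. For the first, Blumenthal, Lidick\'y, Martin, Norin, Pfender, and Volec~\cite{BLMNPV22} showed that $\chi_f/\rho$ is unbounded, and Dvo\v{r}\'ak, Ossona de Mendez, and Wu~\cite{DOW20} showed that $\chi_f$ is unbounded even when $\rho\leq 18$. Steiner~\cite{S25} lowered $18$ to $3+\varepsilon$, and Davies, Hatzel, and Yepremyan~\cite{DHY26} have now reached $2+\varepsilon$. Their result is best possible, because graphs with $\rho\leq 2$ are bipartite.

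In a $k$-uniform hypergraph, a single edge already forces $\rho\geq k/(k-1)$. Ne\v{s}et\v{r}il, R\"odl, and Sales~\cite[Problem~6.2]{NRS24} asked whether equality implies a bound on the chromatic number, as it does for $k=2$. Bitonti, Illingworth, Noohi, and Tan showed that it does not.

\begin{theorem}[\cite{BINT26}]\label{thm:main}
For every integer $k\geq 3$ and every $K>0$, there is a $k$-uniform hypergraph $H$ with $\rho(H)=k/(k-1)$ and $\chi(H)\geq\chi_f(H)>K$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{thm:main}. We take from~\cite{BINT26} the notion of a hypergraph hung on a rooted tree, in which an edge consists of $k-1$ siblings and one of their ancestors. We also follow their outline for the Hall ratio: show that the sibling sets of a minimal counterexample form no cycles, show that the counterexample has many edges, and count its vertices.

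The main change is in the first of these steps, which is the most delicate part of their proof. We show that in a minimal counterexample every vertex of the tree has few children, so that there is no room for a cycle. A vertex with many children must have a child whose subtree attains the desired bound exactly. Adding $k-1$ vertices to that subtree does not change the bound once it is rounded down, and this lets us remove the subtree by induction. As a by-product, the girth we need is linear in the height of the tree, where~\cite{BINT26} uses exponential girth. Table~\ref{tab:compare} lists this and the other changes.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}p{3.5cm}p{6cm}p{5.3cm}@{}}
\textbf{Step} & \textbf{In \cite{BINT26}} & \textbf{Here}\\
\midrule
Excluding cycles & structure of minimal cycles, pigeonhole on sets of ancestors, two exchanges of transversals & induction and rounding down\\
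Finding many edges & a theorem of Stehl\'ik, quoted & proved directly from Hall's theorem\\
The sibling sets & an edge-coloured variant of the Erd\H{o}s--Hajnal construction & the classical theorem, with each edge cut into pieces\\
Bounding $\chi_f$ & conditioning along a random path & greedy descent\\
\end{tabular}
\caption{The two proofs compared.}\label{tab:compare}
\end{table}

Section~\ref{sec:hyp} collects what we need about girth. Section~\ref{sec:hung} gives the construction and bounds its fractional chromatic number, and Section~\ref{sec:Hall} determines its Hall ratio.

\section{Hypergraphs}\label{sec:hyp}

All our hypergraphs are finite and their edges have at least two vertices. A \emph{multi-hypergraph} may have repeated edges. Its \emph{incidence graph} is the bipartite graph that joins each edge to the vertices it contains, and its \emph{girth} is half the length of a shortest cycle in the incidence graph (or $\infty$ if there is no cycle).

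\begin{lemma}\label{lem:girth}
Let $G$ be an $r$-uniform multi-hypergraph with $s\geq1$ vertices and $m$ edges.
\begin{enumerate}
\item[\textup{(i)}] If $G$ has girth greater than $s$, then $s\geq(r-1)m+1$.
\item[\textup{(ii)}] Replacing each edge of $G$ by pairwise disjoint subsets of it does not decrease the girth.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the incidence graph is a forest with $s+m$ nodes and $rm$ edges, so $rm\leq s+m-1$. In (ii), a cycle in the new incidence graph gives a closed walk of the same length in the old one. This walk repeats no edge, so it contains a cycle.
\end{proof}

We will apply part (ii) to the following classical hypergraphs. Planting a fixed pattern inside each of their edges is a well-known device; see, for example, Ne\v{s}et\v{r}il and R\"odl~\cite{NR76}.

\begin{theorem}[Erd\H{o}s and Hajnal~\cite{EH66}]\label{thm:EH}
For all integers $r,g\geq 2$ and every $\varepsilon>0$, there is an $r$-uniform hypergraph $G$ with girth at least $g$ and $0<\alpha(G)\leq\varepsilon\abs{V(G)}$.
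\end{theorem}

\section{Hypergraphs hung on rooted forests}\label{sec:hung}

A \emph{rooted forest} $F$ is a disjoint union of rooted trees. We write $u\preceq v$ if $u$ lies on the path from $v$ to the root of its tree; this allows $u=v$. The length of that path is the \emph{depth} of $v$, and the largest depth is the \emph{height} of $F$. The set of children of $v$ is $\child(v)$, and $v$ is a \emph{leaf} if this set is empty.

Let $k\geq3$. As in~\cite{BINT26}, a $k$-uniform hypergraph $H$ with vertex-set $V(F)$ is \emph{hung on $F$} if each edge consists of $k-1$ children of some vertex $v$ and one vertex $u\preceq v$. We call these children the \emph{base} of the edge, and $u$ its \emph{apex}. Let $B(H)$ be the $(k-1)$-uniform multi-hypergraph on $V(F)$ formed by the bases, one for each edge of $H$.

This notion passes to induced sub-hypergraphs. For $X\subseteq V(F)$, let $F[X]$ be the rooted forest on $X$ in which the parent of a vertex is its nearest proper ancestor in $X$, if it has one. Siblings have the same proper ancestors, so $H[X]$ is hung on $F[X]$. The height does not increase, and the girth of the bases does not decrease.

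Theorem~\ref{thm:main} rests on two lemmas, which correspond to Lemmas~3.1 and~3.2 of~\cite{BINT26}. The first is proved in Section~\ref{sec:Hall}.

\begin{lemma}\label{lem:Hall}
Let $k\geq3$ and $d\geq1$, and let $H$ be a $k$-uniform hypergraph hung on a rooted forest of height at most $d$. If $H$ has an edge and $B(H)$ has girth at least $kd$, then $\rho(H)=k/(k-1)$.
\end{lemma}

\begin{lemma}\label{lem:chif}
Let $T$ be a rooted tree whose leaves all have depth $d\geq1$, and let $H$ be a hypergraph on $V(T)$. Suppose that, for every non-leaf $v$, each independent set containing some $u\preceq v$ contains at most $\abs{\child(v)}/d$ children of $v$. Then $\chi_f(H)\geq(d+1)/2$.
\end{lemma}

\begin{proof}
Let $\bI$ be a random independent set that contains each vertex with probability at least $p=1/\chi_f(H)$, and let $E_v$ be the event that $\bI$ contains some $u\preceq v$. For a child $x$ of $v$,
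\[
  \bP(E_x)=\bP(E_v)+\bP(x\in\bI)-\bP(E_v\text{ and }x\in\bI).
\]
By hypothesis, the average of the last probability over $x\in\child(v)$ is at most $1/d$. So every non-leaf $v$ has a child $x$ with $\bP(E_x)\geq\bP(E_v)+p-1/d$. Taking $d$ such steps from the root gives $1\geq p+d(p-1/d)$, that is, $p\leq2/(d+1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $d\geq\max\{2,2K\}$. Theorem~\ref{thm:EH} gives a $(k-1)d$-uniform hypergraph $G$ with girth at least $kd$ and $\alpha(G)\leq n/d$, where $n=\abs{V(G)}$. Partition each edge $f$ of $G$ into sets $f_0,\dots,f_{d-1}$ of size $k-1$.

Let $T$ be the complete $n$-ary tree of height $d$, and place a copy of $G$ on $\child(v)$ for each non-leaf $v$. For every edge $f$ of this copy and every $u\preceq v$, give $H$ the edge
\[
  \{u\}\cup f_i,\qquad\text{where $i$ is the depth of $u$.}
\]
Then $H$ is hung on $T$, and it has an edge because $\alpha(G)<n$. The copies of $G$ are disjoint and each $f_i$ is used at most once in each copy, so $B(H)$ has girth at least $kd$ by Lemma~\ref{lem:girth}(ii). Lemma~\ref{lem:Hall} gives $\rho(H)=k/(k-1)$.

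If an independent set of $H$ contains some $u\preceq v$, then it contains no edge $f$ of the copy of $G$ on $\child(v)$, and so it contains at most $n/d$ children of $v$. Lemma~\ref{lem:chif} gives $\chi_f(H)\geq(d+1)/2>K$.
\end{proof}

\section{The Hall ratio}\label{sec:Hall}

A \emph{transversal} of $H$ is a set of vertices that meets every edge. The smallest size of one is $\tau(H)=\abs{V(H)}-\alpha(H)$. When $H$ is understood, we write $V$ for $V(H)$ and $\tau(X)$ for $\tau(H[X])$. For every $X\subseteq V$ we have
\[
  \tau(H)\geq\tau(X)+\tau(V\setminus X).
\]
Following~\cite{MRV09}, we call $H$ \emph{indecomposable} if this inequality is strict whenever $\varnothing\neq X\subsetneq V$. An indecomposable hypergraph with an edge has the following two properties.
\begin{enumerate}
\item[(a)] Every vertex $v$ satisfies $\tau(V\setminus\{v\})=\tau(H)-1$ and lies in a smallest transversal. Indeed, $\tau(V\setminus\{v\})<\tau(H)$, and adding $v$ to a transversal of $H[V\setminus\{v\}]$ gives one of $H$.
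\item[(b)] If $\varnothing\neq Y\subsetneq V$, then no set of at most $\tau(Y)$ vertices meets all the edges that meet $Y$. Otherwise, adding a smallest transversal of $H[V\setminus Y]$ would give $\tau(H)\leq\tau(Y)+\tau(V\setminus Y)$.
\end{enumerate}

The next lemma is a form of the theorem of Stehl\'ik~\cite{S05} used in~\cite{BINT26}, which in turn generalises a theorem of Gallai~\cite{G63}; see also Seb\H{o}~\cite{Seb19}. We prove it in the manner of Anderson's proof of Tutte's theorem~\cite{A71}. The only tool is Hall's theorem~\cite{H35}: a finite family of finite sets has distinct representatives if, for all $q$, any $q$ of its members together contain at least $q$ elements.

\begin{lemma}\label{lem:edges}
An indecomposable hypergraph $H$ has at least $2\tau(H)-1$ edges.
\end{lemma}

\begin{proof}
We use induction on $\abs V$, and may assume that $H$ has an edge. Fix a vertex $v$. By (a) and repeated splitting, we can partition $V\setminus\{v\}$ into sets that induce indecomposable hypergraphs and whose values of $\tau$ sum to $\tau(H)-1$. Let $Y_1,\dots,Y_c$ be the parts that contain an edge. By induction, they contain at least $2(\tau(H)-1)-c$ edges in total. It is therefore enough to show that the set $R$ of all other edges has $\abs R>c$. This is clear if $c=0$, so suppose that $c\geq1$ and $\abs R\leq c$.

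For $J\subseteq\{1,\dots,c\}$, let $R_J$ be the set of edges in $R$ that meet $\bigcup_{i\in J}Y_i$. Choose a minimal non-empty $J$ with $\abs{R_J}\leq\abs J$. We claim that the edges of $R_J$ can be assigned distinct indices $i\in J$ so that each edge meets its own $Y_i$. If not, Hall's theorem gives $Q\subseteq R_J$ such that the set $N$ of those $i\in J$ for which $Y_i$ meets an edge of $Q$ has $0<\abs N<\abs Q$. But then
\[
  \abs{R_{J\setminus N}}\leq\abs{R_J}-\abs Q<\abs{J\setminus N},
\]
contradicting the minimality of $J$.

For each $i\in J$, use (a) to choose a smallest transversal of $H[Y_i]$ that also meets the edge assigned to $i$, if there is one. Put $Y=\bigcup_{i\in J}Y_i$. Together these transversals have $\sum_{i\in J}\tau(Y_i)\leq\tau(Y)$ vertices, and they meet every edge that meets $Y$. Since $v\notin Y$, this contradicts (b).
\end{proof}

\subsection{Proof of Lemma~\ref{lem:Hall}}

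Fix $k\geq3$ and $d\geq1$. Call a $k$-uniform hypergraph $H$ \emph{admissible} if it is hung on a rooted forest of height at most $d$ and $B(H)$ has girth at least $kd$. We will prove that every admissible $H$ satisfies
\begin{equation}\label{eq:goal}
  \tau(H)\leq\abs{V(H)}/k.
\end{equation}
Induced sub-hypergraphs of admissible hypergraphs are admissible, so \eqref{eq:goal} gives $\alpha(H[X])\geq(1-1/k)\abs X$ for every $X$. Equality holds when $X$ is an edge, and Lemma~\ref{lem:Hall} follows.

Suppose that \eqref{eq:goal} fails. Among all admissible counterexamples, let $H$ have the fewest vertices, and let $F$ be a forest of height at most $d$ on which it is hung. Then $\tau(X)\leq\abs X/k$ for every $X\subsetneq V$, while $\tau(H)>\abs V/k$. In particular, $H$ has an edge and is indecomposable.

\begin{proposition}\label{prop:children}
Every vertex of $F$ has fewer than $kd$ children.
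\end{proposition}

\begin{proof}
Suppose that $v$ has at least $kd$ children. Partition $V$ into the set $A=\{u\colon u\preceq v\}$, the sets $Y_x=\{y\colon x\preceq y\}$ for $x\in\child(v)$, and the set $Z$ of remaining vertices. Note that $\abs A\leq d$. An edge whose apex is not in $A$ lies inside $Z$ or inside some $Y_x$. So, if $k\tau(Y_x)\leq\abs{Y_x}-1$ for every child $x$, then
\[
  k\tau(H)\leq k\abs A+k\tau(Z)+\sum_{x}k\tau(Y_x)\leq kd+\abs Z+\sum_x\bigl(\abs{Y_x}-1\bigr)\leq\abs V,
\]
which is false. Hence, for some child $x$, the set $Y=Y_x$ has $\abs Y=k\tau(Y)$.

Let $W$ consist of $k-2$ other children of $v$. Define a hypergraph $H'$ on $Y\cup W\cup\{v\}$ with the following edges:
\begin{itemize}
\item each edge of $H$ whose base lies in $Y$, with its apex replaced by $v$ if that apex is not in $Y$;
\item the edge $\{v,x\}\cup W$.
\end{itemize}
This hypergraph is hung on $F[Y\cup W\cup\{v\}]$. Since $x$ has no sibling in $Y$, the base $\{x\}\cup W$ is disjoint from all the others, which are bases of $H$. So $H'$ is admissible. It omits a child of $v$ and is thus smaller than $H$, so it has a transversal $S$ with
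\[
  \abs S\leq\Bigl\lfloor\frac{\abs Y+k-1}{k}\Bigr\rfloor=\tau(Y).
\]
As $H'$ contains $H[Y]$, at least $\tau(Y)$ vertices of $S$ lie in $Y$. Therefore $S\subseteq Y$, and the edge $\{v,x\}\cup W$ forces $x\in S$.

Now let $e$ be any edge of $H$ that meets $Y$. Its base either contains $x$ or lies in $Y$. In the first case $S$ meets $e$ at $x$. In the second, $e$ has the same vertices in $Y$ as an edge of $H'$, so again $S$ meets $e$. This contradicts (b).
\end{proof}

It remains to count. For a non-leaf $v$, let $m_v$ be the number of edges whose base lies in $\child(v)$. These bases have girth at least $kd>\abs{\child(v)}$, so Lemma~\ref{lem:girth}(i) gives
\[
  \abs{\child(v)}\geq(k-2)m_v+1.
\]
We sum this over the non-leaves. The left sides add up to at most $\abs V-1$, since a root is not a child. The $m_v$ add up to the number of edges, which is at least $2\tau(H)-1$ by Lemma~\ref{lem:edges}. Finally, there are at least $\tau(H)$ non-leaves, since they include every apex. Hence
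\[
  \abs V\geq1+(k-2)\bigl(2\tau(H)-1\bigr)+\tau(H)=k\tau(H)+(k-3)\bigl(\tau(H)-1\bigr)\geq k\tau(H).
\]
This contradicts the choice of $H$, and so proves \eqref{eq:goal} and Lemma~\ref{lem:Hall}.\qed

\begin{thebibliography}{99}
\small

\bibitem{A71} I.~Anderson. Perfect matchings of a graph. \emph{J. Combin. Theory Ser. B} 10 (1971), 183--186.

\bibitem{BINT26} V.~Bitonti, F.~Illingworth, P.~Noohi, and J.~Tan. Hypergraphs with the smallest Hall ratio are still hard to colour. arXiv:2610.20562, 2026.

\bibitem{BLMNPV22} A.~Blumenthal, B.~Lidick\'y, R.~R.~Martin, S.~Norin, F.~Pfender, and J.~Volec. Counterexamples to a conjecture of Harris on Hall ratio. \emph{SIAM J. Discrete Math.} 36 (2022), 1678--1686.

\bibitem{DHY26} J.~Davies, M.~Hatzel, and L.~Yepremyan. Graphs with large fractional chromatic number and tiny Hall ratio. arXiv:2612.18967, 2026.

\bibitem{DOW20} Z.~Dvo\v{r}\'ak, P.~Ossona de Mendez, and H.~Wu. 1-subdivisions, the fractional chromatic number and the Hall ratio. \emph{Combinatorica} 40 (2020), 759--774.

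\bibitem{EH66} P.~Erd\H{o}s and A.~Hajnal. On chromatic number of graphs and set-systems. \emph{Acta Math. Acad. Sci. Hungar.} 17 (1966), 61--99.

\bibitem{G63} T.~Gallai. Kritische Graphen II. \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 8 (1963), 373--395.

\bibitem{H35} P.~Hall. On representatives of subsets. \emph{J. London Math. Soc.} 10 (1935), 26--30.

\bibitem{L78} L.~Lov\'asz. Kneser's conjecture, chromatic number, and homotopy. \emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{MRV09} J.~Mart\'inez-Bernal, C.~Renter\'ia, and R.~H.~Villarreal. Combinatorics of symbolic Rees algebras of edge ideals of clutters. arXiv:0905.0938, 2009.

\bibitem{NR76} J.~Ne\v{s}et\v{r}il and V.~R\"odl. Partitions of vertices. \emph{Comment. Math. Univ. Carolinae} 17 (1976), 85--95.

\bibitem{NRS24} J.~Ne\v{s}et\v{r}il, V.~R\"odl, and M.~Sales. On Pisier type theorems. \emph{Combinatorica} (2024), doi:10.1007/s00493-024-00115-1.

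\bibitem{Seb19} A.~Seb\H{o}. Color-critical graphs and hereditary hypergraphs. arXiv:1910.11302, 2019.

\bibitem{S05} M.~Stehl\'ik. Connected $\tau$-critical hypergraphs of minimal size. \emph{DMTCS Proceedings} AE (EuroComb 2005), doi:10.46298/dmtcs.3397.

\bibitem{S25} R.~Steiner. Fractional chromatic number vs.\ Hall ratio. \emph{Combinatorica} 45 (2025), Article 37.

\end{thebibliography}
\end{document}
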